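\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\tDelta}{\tilde{\Delta}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{List coloring digon-free digraphs by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The list dichromatic number $\vec{\chi_\ell}(D)$ of a digraph $D$ is the smallest list size that always allows the vertices to be colored from their lists without a monochromatic directed cycle. Let $\tDelta$ be the largest geometric mean of the in-degree and the out-degree of a vertex. Bensmail, Harutyunyan and Le proved that $\vec{\chi_\ell}(D)\leq(1-e^{-18})\tDelta$ when $D$ is digon-free and $\tDelta$ is large, using the Lov\'asz Local Lemma and two concentration inequalities. We give a one-page proof by an induction that counts colorings and needs nothing beyond the Cauchy--Schwarz Inequality. It yields the stronger bound $\vec{\chi_\ell}(D)\leq\lceil\frac78\tDelta\rceil+12$ for every digon-free digraph.
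\end{abstract}

\end{frontmatter}

\section{Introduction}\label{section:introduction}

All our digraphs are finite, without loops or parallel arcs. A \textit{digon} is a directed cycle of length~$2$. Thus a digraph is \textit{digon-free} exactly when the out-neighborhood $N^+(v)$ and the in-neighborhood $N^-(v)$ of each vertex $v$ are disjoint. We write $d^+(v)$ and $d^-(v)$ for the sizes of these two sets, and put
$$\tDelta=\tDelta(D)=\max_{v\in V(D)}\sqrt{d^+(v)d^-(v)}.$$
A \textit{list-assignment} $L$ gives each vertex $v$ a finite set $L(v)$ of colors. An \textit{$L$-coloring} picks a color in $L(v)$ for each $v$ so that no directed cycle is monochromatic. The \textit{list dichromatic number} $\vec{\chi_\ell}(D)$ is the least $k$ for which an $L$-coloring exists whenever all lists have size at least $k$. Taking all lists equal to $\{1,\dots,k\}$ instead defines the \textit{dichromatic number} $\vec{\chi}(D)$ of Neumann-Lara~\cite{Neu82}.

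A vertex can safely receive any color that is missing from its out-neighborhood or from its in-neighborhood, so greedy coloring gives $\vec{\chi_\ell}(D)\leq\tDelta+1$. Bidirected cliques attain this bound. For digon-free digraphs, Harutyunyan and Mohar~\cite{HM11} gained a constant factor in the case of $\vec{\chi}$, and Bensmail, Harutyunyan and Le~\cite{BHL18} did the same for $\vec{\chi_\ell}$. The aim of this paper is to give a simple proof of the latter theorem.

We use the counting method of Rosenfeld~\cite{Ros20}, further developed by Wanless and Wood~\cite{WW22}, in which one shows inductively that adding a vertex multiplies the number of colorings by at least some fixed factor. The arguments closest to ours are those of Hurley and Pirot~\cite{HP21}, of Bernshteyn, Brazelton, Cao and Kang~\cite{BBCK23}, and of Martinsson~\cite{Mar21}, which concern undirected graphs with sparse or independent neighborhoods. From them we borrow the idea of examining a uniformly random coloring of all vertices but one, and of applying the induction hypothesis at the neighbors of the uncolored vertex. They exploit sparsity by recoloring the neighborhood and applying a coupon-collector estimate. Our digraph may well be a tournament, and we replace that step by a double count involving only one out-neighbor and one in-neighbor.

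\medskip

Section~\ref{section:upper} recalls the known bounds and contains the whole proof, which does not rely on any of the results cited. Section~\ref{section:ccl} raises a question about the best constant.

\section{A Brooks-type upper bound on $\vec{\chi_\ell}$}\label{section:upper}

The result we reprove is Theorem~6.3 in the arXiv version of~\cite{BHL18}. Its counterpart for $\vec{\chi}$, with $e^{-13}$ in place of $e^{-18}$, is the theorem of~\cite{HM11}.

\begin{theorem}[Bensmail, Harutyunyan and Le]\label{theorem:BHL}
For some absolute constant $\Delta_1$, the inequality $\vec{\chi_\ell}(D)\leq(1-e^{-18})\tDelta(D)$ holds for all digon-free digraphs $D$ with $\tDelta(D)\geq\Delta_1$.
\end{theorem}

The proof in~\cite{BHL18} reduces to nearly regular digraphs, builds a random partial coloring in three steps, and distinguishes two types of vertices. It applies Azuma's and Talagrand's Inequalities to each type, and ends with the Local Lemma and a greedy completion. We know of no other proof in the literature.

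Without lists, more is known. Golowich~\cite{Gol16} showed that $\vec{\chi}(D)\leq\sqrt{2/3}\,\tDelta+O(1)$ for digon-free $D$, and Kawarabayashi and Picasarri-Arrieta~\cite{KP24} improved this to $\frac{\sqrt2}{2}\tDelta+2$. The latter proof is short, but it splits $D$ into parts of bounded degree and gives each part its own pair of colors, a step that is not available when the lists are prescribed.

We prove the following statement, in which the size of each list depends only on the degrees of its own vertex. Once $L$ is fixed, $Z(H)$ denotes the number of $L$-colorings of an induced subdigraph $H$. The digraph with no vertices has exactly one $L$-coloring.

\begin{theorem}\label{theorem:count}
Let $D$ be a digon-free digraph, and let $L$ be a list-assignment with
$$|L(v)|\geq\frac78\sqrt{d^+(v)d^-(v)}+12\qquad\text{for every } v\in V(D).$$
Then $Z(D)\geq12\,Z(D-v)$ for every $v\in V(D)$, and $Z(D)\geq12^{|V(D)|}$.
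\end{theorem}

\noindent In particular, every digon-free digraph satisfies
$$\vec{\chi_\ell}(D)\leq\left\lceil\tfrac78\tDelta\right\rceil+12<\tfrac78\tDelta+13.$$
As $105\left(\frac18-e^{-18}\right)>13$, Theorem~\ref{theorem:BHL} follows with $\Delta_1=105$.

\medskip

We need a little terminology. Fix a vertex $v$. Given an $L$-coloring of $D-v$, let $C^+$ and $C^-$ be the sets of colors of $L(v)$ that appear on $N^+(v)$ and on $N^-(v)$, respectively. The colors in $C^+\cap C^-$ are \textit{blocked}. An out-neighbor of $v$ is \textit{critical} if its color is blocked and appears on no other out-neighbor of $v$. Critical in-neighbors are defined symmetrically.

The idea is that if an out-neighbor could be critical in several different colors, then it uses only one of them, and the others are left for $v$. The next lemma makes this precise.

\begin{lemma}\label{lemma:critical}
Let $D$ be a digon-free digraph with a list-assignment $L$, let $u\in N^+(v)$, and suppose that $Z(D-v)\geq\beta\,Z(D-v-u)>0$. If $u$ is critical with probability $p$ in a uniformly random $L$-coloring of $D-v$, then
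$$\EE\,|C^-\setminus C^+|\geq\beta p^2-p.$$
The same holds for $u\in N^-(v)$, with $C^+$ and $C^-$ exchanged.
\end{lemma}

\begin{proof}
For an $L$-coloring $\psi$ of $D-v-u$, let $b_\psi$ be the number of its extensions to an $L$-coloring of $D-v$ in which $u$ is critical. Thus $\sum_\psi b_\psi=p\,Z(D-v)$.

Consider the $b_\psi$ colors that $u$ receives in these extensions. Each of them lies in $L(v)$, and is used by $\psi$ on no out-neighbor of $v$. Each is also used by $\psi$ on an in-neighbor of $v$: it is blocked in the corresponding extension, and $u\notin N^-(v)$ since $D$ is digon-free. So, in each of the $b_\psi$ extensions, the $b_\psi-1$ colors not given to $u$ belong to $C^-\setminus C^+$. Summing over $\psi$ and applying the Cauchy--Schwarz Inequality, we get
\begin{align*}
Z(D-v)\cdot\EE\,|C^-\setminus C^+|
&\geq\sum_\psi b_\psi(b_\psi-1)\\
&\geq\frac{\big(p\,Z(D-v)\big)^2}{Z(D-v-u)}-p\,Z(D-v)
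\geq(\beta p^2-p)\,Z(D-v).
\end{align*}
Reversing all arcs gives the statement for in-neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:count}]
We use induction on $|V(D)|$, the case $V(D)=\emptyset$ being trivial. Fix a vertex $v$, and write $d^\pm=d^\pm(v)$. The hypotheses are inherited by $D-v$, so $Z(D-v)\geq12^{|V(D)|-1}$, and Lemma~\ref{lemma:critical} applies with $\beta=12$ to every neighbor of $v$.

Choose an $L$-coloring of $D-v$ uniformly at random. Let $B=|C^+\cap C^-|$ be the number of blocked colors, and let $X=|L(v)|-B$. A directed cycle through $v$ meets both $N^+(v)$ and $N^-(v)$, so each of the $X$ unblocked colors of $L(v)$ extends the coloring to $D$. Hence $Z(D)\geq\EE[X]\cdot Z(D-v)$, and it suffices to prove that $\EE[X]\geq12$. Suppose not. Then
$$\EE[B]>\frac78\sqrt{d^+d^-}.$$
In particular $B$ is sometimes positive, so $d^+,d^-\geq1$.

Every blocked color appears on a critical out-neighbor of $v$ or on at least two out-neighbors of $v$. Therefore at least $2B-d^+$ of the $d^+$ out-neighbors are critical, and likewise at least $2B-d^-$ of the $d^-$ in-neighbors are. By averaging, some out-neighbor is critical with probability $p_+\geq2\EE[B]/d^+-1$, and some in-neighbor is critical with probability $p_-\geq2\EE[B]/d^--1$. The sum $s=p_++p_-$ satisfies
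\begin{equation}\label{E:s}
s\geq2\EE[B]\left(\frac1{d^+}+\frac1{d^-}\right)-2\geq\frac{4\EE[B]}{\sqrt{d^+d^-}}-2\geq\frac32.
\end{equation}

Finally, $C^-\setminus C^+$ and $C^+\setminus C^-$ are disjoint sets of unblocked colors of $L(v)$. Applying Lemma~\ref{lemma:critical} to our two neighbors and adding, we obtain
\begin{equation}\label{E:X}
\EE[X]\geq12\left(p_+^2+p_-^2\right)-s\geq6s^2-s=s(6s-1)\geq\frac32\cdot8=12,
\end{equation}
a contradiction.
\end{proof}
\medskip

\textbf{Remark:} The constants $12$ and $\frac78$ were chosen to keep the arithmetic simple. They can be replaced by any $\beta>0$ and by $\frac{2+\sqrt2}{4}+\frac1{2\beta}$, respectively. Indeed, Inequality~(\ref{E:s}) then reads $s\geq\sqrt2+2/\beta$, and Inequality~(\ref{E:X}) becomes $\EE[X]\geq s(\beta s/2-1)\geq\beta$. Taking $\beta=(\tDelta/2)^{1/2}$ shows that every digon-free digraph with $\tDelta>0$ satisfies
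$$\vec{\chi_\ell}(D)\leq\left\lceil\frac{2+\sqrt2}{4}\,\tDelta+\sqrt{2\tDelta}\,\right\rceil,$$
where $\frac{2+\sqrt2}{4}<0.854$.

\section{Conclusion}\label{section:ccl}

The constant above is probably far from optimal. For the dichromatic number, the following was proposed in~\cite{HM11}.

\begin{conjecture}[Harutyunyan and Mohar]
If $D$ is digon-free, then $\vec{\chi}(D)\leq\lceil\tDelta/2\rceil+1$.
\end{conjecture}

For lists, a natural first step would be to match the bound of~\cite{KP24}, which our argument does not reach.

\begin{question}
Does every digon-free digraph $D$ satisfy $\vec{\chi_\ell}(D)\leq\frac{\sqrt2}{2}\tDelta+O(1)$?
\end{question}

\end{document}
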